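# The d-separation criterion with latent variables: beyond the Henson–Lal–Pusey condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fritz and Klingler proved that d-separation characterizes causal compatibility for string diagrams without latent wires. We extend their theorem to a class of diagrams with latent wires. The extension holds for discrete, standard Borel, Gaussian, possibilistic and deterministic variables, and it allows inputs. For DAGs with latent nodes, the best known sufficient condition for this characterization is due to Henson, Lal and Pusey, and it was conjectured to be necessary. Our class contains DAGs that violate their condition, so the conjecture is false. The main step is a protocol that samples any joint distribution exactly in one fixed network with no globally shared randomness.

## 1. Background and results

### 1.1 Setting

We use the language of [FK] and suppress associators. A *generalized causal model* $\varphi$ is a finite acyclic string diagram made of boxes, copying and discarding. A wire is *observed* if it is a global output, and *latent* otherwise. The model is a *pure bloom* if every wire is observed.

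A morphism $f$ of a Markov category $\mathbf C$ is *compatible* with $\varphi$ if it is obtained by assigning objects to the wires and morphisms to the boxes. Unless stated otherwise, all boxes and latent wires have distinct types, so these assignments are unconstrained. We assume that global inputs are observed and that the marginal of $f$ on the input wires is the identity. The latter condition is necessary for compatibility.

Let $\mathcal X,\mathcal Y,\mathcal Z$ be disjoint sets of observed wires.

* We write $\mathcal X\perp\mathcal Y\mid\mathcal Z$ if the marginal of $f$ on $\mathcal X\cup\mathcal Y\cup\mathcal Z$ arises from its marginal on $\mathcal Y\cup\mathcal Z$ by copying $\mathcal Z$ and applying a morphism $\mathcal Z\to\mathcal X$.
* $\mathcal Z$ *d-separates* $\mathcal X$ from $\mathcal Y$ if the following steps disconnect them: discard all other outputs, repeatedly delete boxes whose outputs are all discarded, and remove the wires in $\mathcal Z$.
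* The *global Markov property* says that d-separation implies $\mathcal X\perp\mathcal Y\mid\mathcal Z$ whenever $\mathcal Y\cup\mathcal Z$ contains the global inputs.
* For a pure bloom, the *local Markov property* says that $\mathrm{out}(b)\perp \mathrm{nd}(b)\setminus\mathrm{in}(b)\mid\mathrm{in}(b)$ for every box $b$. Here $\mathrm{nd}(b)$ is the set of wires that are neither outputs of $b$ nor their descendants.

A model *satisfies the d-separation criterion* if compatibility is equivalent to the global Markov property. A DAG is a model without inputs that has one single-output box for each node. For DAGs, d-separation is the classical notion [FK, Proposition 28].

### 1.2 Previously known results

**Theorem FK** [FK, Corollary 32 and Theorem 34]. *Let $\mathbf C$ be a Markov category with conditionals. For every generalized causal model, compatibility implies the global Markov property. For a pure bloom with boxes of distinct types, compatibility, the global Markov property and the local Markov property are equivalent.*

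Question 37 of [FK] asks whether the equivalence extends to more general models. It cannot extend to all models with latent wires, as Bell inequalities show.

For DAGs with latent nodes and finite observed alphabets, the best known positive result is due to Henson, Lal and Pusey [HLP, Theorem 26 and §5.1]. They show that none of the following moves enlarges the set of compatible distributions.

* **(H1)** Delete an edge.
* **(H2)** Delete an isolated latent node.
* **(H3)** Add $x\to y$ if there is a directed path from $x$ to $y$ whose intermediate nodes are all latent.
* **(H4)** Add $x\to y$ if $\mathrm{pa}(x)\subseteq\mathrm{pa}(y)$ and $\mathrm{pa}(x)$ contains a latent node.

A DAG satisfies the *HLP condition* if these moves can turn it into a latent-free DAG with no additional d-separations among the observed nodes. Such a DAG satisfies the d-separation criterion.

The **HLP conjecture** asserts the converse; see [KAPW]. It holds for DAGs with at most six nodes [HLP, P]. Khanna, Ansanelli, Pusey and Wolfe [KAPW] verified it for all but three of the 2809 causal structures (mDAGs) with four observed nodes. They note that they know of no way to prove the criterion when the HLP condition fails. Evans [E] proved that a discrete latent-variable model is defined by equalities alone if and only if it coincides with the model of some latent-free DAG. His theorem does not determine which graphs have this property. See [AWS] for recent work on equivalence of such models.

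### 1.3 New results

A *network* is a finite DAG with observed and latent nodes in which each latent node has no parent and at least one child. We call the latent nodes *sources*. Throughout, fix

$$k=30\,000,\qquad m=5\cdot10^6 .$$

**Definition.** A network is *coded* if it has distinct observed nodes $1,\dots,k$, called the *core*, and distinct sources $\gamma_1,\dots,\gamma_k,\lambda_1,\dots,\lambda_m$ with the following properties.

1. $\gamma_v$ is a parent of every observed node except possibly $v$.
2. Every core node is a child of every $\lambda_j$.
3. Every other observed node is either a child of every $\lambda_j$, or a child of all but one of the $\lambda_j$ and of at least $k-1$ core nodes.

**The network $N^*$.** Its observed nodes are the core nodes and nodes $o_{j,v}$ for $j\le m$ and $v\le k$. Its sources are the $\gamma_v$ and the $\lambda_j$. The parents of the core node $v$ are all sources except $\gamma_v$. The parents of $o_{j,v}$ are all sources except $\lambda_j$ and all core nodes except $v$. This network is coded.

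**Refinement.** Let $b$ be a box of a pure bloom, and let $N$ be a network whose observed nodes are the output wires of $b$. To *refine $b$ by $N$* is to replace it by the following boxes:

* for each source, a box with no input and a new latent output wire;
* for each observed node $w$, a box with inputs $\mathrm{in}(b)\cup\mathrm{pa}_N(w)$ and output $w$.

Call $N$ *universal in $\mathbf C$* if every morphism $A\to\bigotimes_w\Omega_w$, for all objects $A$ and $\Omega_w$, factors in this way. In such a factorization each observed node sees the input $A$, and the sources do not.

**Theorem 1.** *Let $\mathbf C$ be a Markov category with conditionals.*

**(a)** *Let $\varphi$ be obtained from a pure bloom $\psi$ by refining any set of boxes by networks that are universal in $\mathbf C$. Then the following are equivalent:*

1. *$f$ is compatible with $\varphi$;*
2. *$f$ satisfies the global Markov property of $\varphi$;*
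3. *$f$ satisfies the local Markov property of $\psi$.*

**(b)** *Every coded network is universal in each of* $\mathbf{FinStoch}$, $\mathbf{BorelStoch}$, $\mathbf{Gauss}$, $\mathbf{FinSetMulti}$ *and* $\mathbf{FinSet}$.

Refining no box recovers the main theorem of [FK]. Part (a) is a short reduction to that theorem, and the substance lies in part (b). The next result shows that the extension goes beyond the HLP condition.

**Theorem 2.** *The HLP conjecture is false. For all finite alphabets, every distribution on the observed nodes of $N^*$ is compatible with $N^*$, but $N^*$ violates the HLP condition.*

*More generally, take any latent-free DAG and replace one node by a copy of $N^*$, attaching its incoming and outgoing edges to all observed nodes of the copy. The resulting DAG satisfies the d-separation criterion and violates the HLP condition.*

This gives a sufficient condition that covers strictly more DAGs than the HLP condition. It is enough that (H1)–(H4) lead, with no additional observed d-separations, to a DAG obtained from a pure bloom by coded refinements. Indeed, a globally Markov distribution is then compatible with the final DAG by Theorem 1, and hence with the original DAG.

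## 2. Proof of Theorem 1(a)

The implication (1)⇒(2) is the first part of Theorem FK.

**(2)⇒(3).** Fix a box $b$ of $\psi$, and let $D$ consist of its outputs and their descendants in $\psi$. Every other box of $\psi$ is of one of two kinds. Either it has an input in $D$, so that all its outputs lie in $D\setminus\mathrm{out}(b)$, or it has no input or output in $D$.

In $\varphi$, discard the outputs in $D\setminus\mathrm{out}(b)$. All boxes of the first kind, or the networks replacing them, are then deleted in reverse topological order. In what remains, the outputs of $b$ and the latent wires inside $b$ meet only $b$ or the boxes replacing it. All other wires meeting these boxes belong to $\mathrm{in}(b)$.

Hence $\mathrm{in}(b)$ d-separates $\mathrm{out}(b)$ from $\mathrm{nd}(b)\setminus\mathrm{in}(b)$ in $\varphi$. Since $\mathrm{nd}(b)$ contains the global inputs, (2) gives the local Markov property at $b$.

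**(3)⇒(1).** By Theorem FK, $f$ is compatible with $\psi$. By universality, the morphism assigned to each refined box factors through the corresponding network. Substituting these factorizations shows that $f$ is compatible with $\varphi$. ∎

## 3. Splitting a distribution

We will sample a distribution by repeatedly choosing a cell of a partition and conditioning on it. The choices are arranged so that a node missing $\lambda_j$ can recover the chosen cell from the core outputs it sees. A core node missing $\gamma_v$ will either know the chosen cell or already know its own output. This section shows that such a choice is always available.

Fix a coded network with set of observed nodes $W$. Let each alphabet $\Omega_w$ be a finite set or the Cantor space $\{0,1\}^{\mathbb N}$, and put $\Omega=\prod_{w\in W}\Omega_w$. In the finite case every subset is clopen.

Let $d(x,x')$ be the number of **core** coordinates in which $x,x'\in\Omega$ differ. Two subsets of $\Omega$ are *far* if $d(x,x')\ge2$ for every $x$ in the first and every $x'$ in the second. Put

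$$\varepsilon=\tfrac1{250},\qquad \eta=\tfrac1{2000}.$$

We use the standard bound

$$2^{-n}\binom ni\le n^{-1/2}\qquad(n\ge1).\tag{1}$$

A *counter* is a function of the form

$$\ell(x)=\#\{v\le k:x_v\in E_v\}-c,$$

where each $E_v\subseteq\Omega_v$ is clopen and $c\in\mathbb Z$. There are countably many counters, and each satisfies $|\ell(x)-\ell(x')|\le d(x,x')$.

Let $\nu$ be a probability measure on $\Omega$.

* A counter $\ell$ *spreads* $\nu$ if $\nu(\ell\le0)>\eta$ and $\nu(\ell\ge3)>\eta$.
* $\nu$ is *concentrated* if there are a set $Q$ of four core nodes and values $z_v\in\Omega_v$ such that $\nu(x_v\ne z_v)\le\varepsilon$ for all $v\in Q$.

**Lemma 3.** *If $\nu$ is not concentrated, some counter spreads it.*

*Proof.* At most three core marginals have an atom of mass at least $1-\varepsilon$. Choose a set $J$ of $25\,000$ core nodes whose marginals have no such atom.

For each $v\in J$ there is a clopen set $E_v$ with marginal mass in $[\varepsilon,1-\varepsilon]$. Indeed, by compactness $\Omega_v$ has a finite clopen partition whose parts have mass less than $1-\varepsilon$. Take a part of mass at least $\varepsilon$ if there is one. Otherwise add parts until the mass first reaches $\varepsilon$; it is then below $2\varepsilon$.

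Let $x,x'$ be independent samples from $\nu$. Let $D$ count the $v\in J$ for which exactly one of $x_v,x'_v$ lies in $E_v$. Then

$$199.2=2\varepsilon(1-\varepsilon)|J|\le\mathbb E D\le 99+25\,000\,\Pr(D\ge100),$$

so $\Pr(D\ge100)>\varepsilon$.

Independently replace each $E_v$ by its complement with probability $1/2$, and put $s(x)=\#\{v\in J:x_v\in E_v\}$. Given $x$ and $x'$, the difference $s(x)-s(x')$ is a sum of $D$ independent fair signs. It has at most five possible values in $[-4,4]$. If $D\ge100$, then by (1) it lies in that interval with probability at most $1/2$. So for some fixed choice of the sets $E_v$,

$$\Pr\big(|s(x)-s(x')|\ge5\big)>\varepsilon/2 .$$

Let $c$ be an integer median of $s$ under $\nu$. If two integers differ by at least 5, one of them differs from $c$ by at least 3. Therefore

$$\nu(|s-c|\ge3)>\varepsilon/4=2\eta .$$

Both $\nu(s\le c)$ and $\nu(s\ge c)$ are at least $1/2$, so one of $s-c$ and $c-s$ spreads $\nu$. Both functions are counters: take $E_v=\emptyset$ outside $J$, and for $c-s$ complement the sets indexed by $J$. ∎

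**Definition.** A *round* for $\nu$ consists of a finite Borel partition $(S_i)$ of $\Omega$, independent finite-valued random variables $g_1,\dots,g_k,h_1,\dots,h_m$, and an index $\iota=\iota(g,h)$ with the following properties. Empty cells are allowed.

* **(R0)** $\Pr(\iota=i)=\nu(S_i)$ for every $i$.
* **(R1)** If changing a single $h_j$ changes $\iota$ from $i$ to $i'\neq i$, then $S_i$ and $S_{i'}$ are far.
* **(R2)** If changing a single $g_v$ changes $\iota$ from $i$ to $i'\ne i$, then the coordinate $x_v$ is constant on $S_i\cup S_{i'}$.

**Lemma 4.** *If $\ell$ spreads $\nu$, there is a round for $\nu$ in which all $g_v$ are constant and the cells are*

$$S_0=\{\ell\le0\},\quad S_1=\{\ell=1\},\quad S_2=\{\ell=2\},\quad S_3=\{\ell\ge3\}.$$

*Proof.* In the order $S_2,S_0,S_3,S_1$, consecutive cells are far.

Let $h_1,\dots,h_{m-1}$ be fair bits, let $h_m$ be uniform on $[0,1)$, and put $R=\sum_jh_j$. The density of $R$ is positive on $[0,m)$. By (1) it is at most $(m-1)^{-1/2}<\eta$.

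Cut $[0,m)$ into four consecutive intervals of the form $[a,b)$, with probabilities $\nu(S_2),\nu(S_0),\nu(S_3),\nu(S_1)$ in that order. Let $\iota$ be the index whose interval contains $R$. This gives (R0).

Each of the two middle intervals has probability greater than $\eta$, and hence length greater than 1. Changing one $h_j$ moves $R$ by at most 1, so $R$ stays in its interval or moves to a consecutive one. This gives (R1), and (R2) is vacuous.

Finally, round $h_m$ down to the set consisting of $0$ and the fractional parts of the three cut points. This makes $h_m$ finite-valued and does not change $\iota$. ∎

**Lemma 5.** *If $\nu$ is concentrated, with witnesses $Q$ and $(z_v)_{v\in Q}$, there is a round for $\nu$ with cells*

$$S_T=\big\{x:\{v\in Q:x_v\ne z_v\}=T\big\},\qquad T\subseteq Q.$$

*The constant in* (R2) *is $z_v$.*

*Proof.* Put $p_T=\nu(S_T)$ and $L=\sum_{|T|\ge3}p_T$. Since $\sum_T|T|\,p_T\le4\varepsilon$, we have

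$$L\le\sum_{|T|\ge2}p_T\le2\varepsilon.$$

For $v\in Q$, define

$$t_v=\Big(\frac{p_{\{v\}}}{1-L}\Big)^{1/3}\le\Big(\frac1{248}\Big)^{1/3}<\frac16 .$$

For $u\in Q$, let $g_u$ take each value $v\in Q\setminus\{u\}$ with probability $t_v$, and the value $*$ with the remaining probability $q_u\ge1/2$. All other $g_u$ are constant.

For the eleven subsets $T\subseteq Q$ with $|T|\ge2$, define

$$r_T=\begin{cases}p_T,&|T|\ge3,\\[2pt] p_T\big/\prod_{u\in Q\setminus T}q_u,&|T|=2.\end{cases}$$

Then $r_T\le4p_T$, and Cauchy–Schwarz gives

$$\sum_T\sqrt{r_T}\le\sqrt{11\cdot8\varepsilon}<1.$$

Let each of $h_1,h_2$ take the value $T$ with probability $\sqrt{r_T}$, and $*$ otherwise. All other $h_j$ are constant. Say that $T$ is *proposed* if $h_1=h_2=T$. This has probability $r_T$.

For each nonempty $T\subseteq Q$, define an event $F_T$ as follows.

* If $|T|\ge3$: $T$ is proposed.
* If $|T|=2$: $T$ is proposed, and $g_u=*$ for both $u\in Q\setminus T$.
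* If $T=\{v\}$: no set of size at least 3 is proposed, and $g_u=v$ for all three $u\in Q\setminus\{v\}$.

These events are pairwise disjoint. Since at most one set is proposed, it remains only to compare $F_{\{v\}}$ with $F_T$ for $T\ne\{v\}$ and $|T|\le2$. As $|Q|=4$, some $u\in Q$ lies outside $T\cup\{v\}$, and the two events prescribe different values of $g_u$.

Set $\iota=T$ on $F_T$, and $\iota=\emptyset$ if none of these events occurs.

*(R0).* In the three cases, $\Pr(F_T)$ equals $r_T$, $\;r_T\prod_{u\in Q\setminus T}q_u$ and $(1-L)t_v^3$, respectively. Each of these is $p_T$. The remaining probability is $p_\emptyset$.

*(R1).* Changing just one of $h_1,h_2$ cannot replace one proposed set by another. So it can affect $\iota$ only by switching between no proposal and the proposal of some $T$. With no proposal, $|\iota|\le1$.

If $|T|\ge3$, the index switches between $T$ and a set of size at most 1. If $|T|=2$, the events $F_{\{v\}}$ are unaffected, so the index is unchanged or switches between $T$ and $\emptyset$. Whenever the index changes, the two index sets differ in at least two elements, so their cells are far.

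*(R2).* The event $F_T$ does not involve $g_v$ when $v\in T$. Thus, if changing $g_v$ changes the index from $T$ to $T'\neq T$, then $v\in Q\setminus(T\cup T')$. Hence $x_v=z_v$ on both cells. ∎

## 4. Proof of Theorem 1(b)

### 4.1 Finite alphabets

Let $P$ be a distribution on a finite $\Omega$. We build a rooted tree whose vertices are labelled by distributions. The root is labelled $P$.

A vertex labelled $\nu$ is a leaf if some core coordinate is $\nu$-almost surely constant. Otherwise Lemmas 3–5 provide a round for $\nu$. The children of the vertex are labelled $\nu(\,\cdot\mid S_i)$, one for each cell of positive mass.

At least two cells have positive mass. In Lemma 4, both $S_0$ and $S_3$ do. In Lemma 5, $\nu(S_\emptyset)\ge1-4\varepsilon>0$, and $\nu(S_\emptyset)<1$ because the vertex is not a leaf. Supports therefore shrink strictly along each branch, and the tree is finite.

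**The sources.** Give each inner vertex its own independent variables $(g,h)$. Store its $g_v$ in the source $\gamma_v$ and its $h_j$ in the source $\lambda_j$. For each leaf, choose a core coordinate $u$ that is constant under its label $\nu$, and store an independent sample from $\nu$ in $\gamma_u$. The sources are independent and finite-valued. Storing all contingent random choices in a source in advance is a standard device, used for example in [HLP, E].

Start at the root and follow the indices $\iota$ to a leaf. Let $x$ be the sample stored for that leaf. By (R0), $x$ has law $P$. It also lies in every cell selected along the path. We show that each observed node $w$ can compute $x_w$.

**A core node $v$.** This node sees all the $\lambda_j$ and all $\gamma_u$ with $u\ne v$. It follows the path from the root. At each inner vertex it evaluates $\iota$ for all possible values of $g_v$.

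* If the result is always the same, it knows the next vertex.
* Otherwise the round comes from Lemma 5, and (R2) gives $x_v=z_v$. The node outputs $z_v$ and stops.

If it reaches the leaf and $u\neq v$, it reads $x_v$ from $\gamma_u$. If $u=v$, it outputs the constant value of that coordinate.

**A non-core node $w$.** This node sees every $\gamma_v$. If it also sees every $\lambda_j$, it knows the path.

Otherwise it misses a single $\lambda_j$ and sees at least $k-1$ core coordinates of $x$. At each inner vertex of the path, it lists the cells obtained as $h_j$ ranges over its possible values. By (R1), distinct cells in this list are far. The selected cell contains $x$, so no other listed cell contains a point that agrees with $x$ in $k-1$ core coordinates. The node can therefore identify the selected cell and pass to the next vertex.

In either case it reaches the leaf and reads $x_w$ from $\gamma_u$.

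The network thus outputs $x\sim P$. For a kernel with finite input set $A$, build one tree for each $a\in A$ and store the variables of all these trees in the sources. Each observed node sees $a$ and uses the corresponding tree. This proves universality in $\mathbf{FinStoch}$.

### 4.2 Standard Borel spaces

If some output space is empty, then so is the input space, and there is nothing to prove. Every nonempty standard Borel space is a measurable retract of Cantor space. So we may assume that each $\Omega_w$ is Cantor space: a node embeds the values of its observed parents and applies the retraction to its own output.

Fix a list $\ell_1,\ell_2,\dots$ in which every counter occurs infinitely often. The protocol runs in *phases*. On input $a$, the first phase starts from $\nu_0=f(\,\cdot\mid a)$. A phase has three steps.

1. For $n=1,2,\dots$, check whether $\ell_n$ spreads $\nu_{n-1}$. If it does, play the round of Lemma 4 and put $\nu_n=\nu_{n-1}(\,\cdot\mid S_\iota)$. Otherwise put $\nu_n=\nu_{n-1}$.
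2. Let $\nu_\infty$ be the weak limit of the $\nu_n$. Choose the lexicographically first $Q$ witnessing that $\nu_\infty$ is concentrated. Play the round of Lemma 5, with result $T$, and put $\nu'=\nu_\infty(\,\cdot\mid S_T)$.
3. If $T\ne Q$, put $u=\min(Q\setminus T)$, draw $x\sim\nu'$ using $\gamma_u$, and stop. If $T=Q$, start a new phase from $\nu'$.

Each source consists of countably many independent uniform variables, one for every possible use. The variables $g_v$, $h_j$ and the final sample are obtained from these by quantile transforms. In particular, the sources do not depend on $a$.

**The protocol is well defined almost surely.** By (R0), $\nu_n(B)$ is a bounded martingale for each Borel set $B$. Almost surely it converges for all of the countably many clopen sets $B$. By compactness, these limits define a probability measure $\nu_\infty$, which is the weak limit.

Suppose that a counter $\ell$ spreads $\nu_\infty$. The defining inequalities are strict and concern clopen sets, so $\ell$ spreads $\nu_n$ for all large $n$. Since $\ell$ occurs infinitely often in the list, its round is played at some step. All later measures of the phase, including $\nu_\infty$, are then carried by one of its four clopen cells. This contradicts the assumption that $\ell$ spreads $\nu_\infty$.

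By Lemma 3, $\nu_\infty$ is therefore concentrated. Since $\nu_\infty(S_Q)\le\varepsilon$, each phase is followed by another with conditional probability at most $\varepsilon$. So the protocol stops after finitely many phases almost surely.

**The output has the correct law.** Bounded convergence gives

$$\mathbb E[\nu_\infty(B)\mid\text{history up to step }n]=\nu_n(B)$$

for clopen $B$, and hence for all Borel $B$. By (R0), the conditional expectation of $\nu'(B)$ given the history up to $\nu_\infty$ is $\nu_\infty(B)$. Thus the values $\nu'(B)$ at the ends of the phases, kept constant after stopping, form a bounded martingale.

It follows that the conditional law of $x$, given the history at any stage, is the measure current at that stage. In particular, $x\sim f(\,\cdot\mid a)$, and almost surely $x$ lies in each of the countably many selected cells.

**The nodes can compute their outputs.** On this almost sure event, the decoding rules of §4.1 apply to every round. A node that has reconstructed all the $\nu_n$ of a phase also knows their limit. Hence each non-core node reconstructs the whole run and reads the final sample. Each core node $v$ either learns that $x_v=z_v$ in a round of Lemma 5, or reaches the final draw. There it reads the sample if $v\neq u$, and outputs $z_u$ if $v=u$. A node outputs a fixed default value whenever its computation is undefined or does not stop.

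**Measurability.** The following operations are Borel in the current measure and the uniform variables: evaluation on clopen sets, conditioning on cells of positive mass, taking weak limits where they exist, computing the cut points and probabilities in Lemmas 4 and 5, and quantile sampling. The atom $z_v$ is a Borel function of the measure, since each of its bits is the more probable value of that bit.

The decoding test asks whether a cell contains a point with given core coordinates. For Lemma 4 this is a clopen condition. For Lemma 5 it is a finite conjunction of conditions $x_v=z_v$ and $x_v\ne z_v$. Each node performs countably many such operations, so its output is Borel jointly in $a$ and the values of its parents. This proves universality in $\mathbf{BorelStoch}$.

### 4.3 Gaussian, possibilistic and deterministic variables

A morphism of $\mathbf{Gauss}$ has the form $a\mapsto Ma+b+\xi$, where $\xi$ is a centered Gaussian vector. Every observed node knows $Ma+b$, so it suffices to generate $\xi$.

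We use Hotelling's canonical correlations. Write $\xi_i=J_iU_i$ for $i=1,2$, with $J_i$ injective and $U_i$ standard normal. By the singular value decomposition, we may assume that the cross-covariance of $U_1$ and $U_2$ is rectangular diagonal, with entries $\rho_r\in[0,1]$. For each $\rho_r>0$, the two $r$-th coordinates can be generated as a common term $\sqrt{\rho_r}\,\Lambda_r$, with $\Lambda_r$ standard normal, plus independent noises. Hence we can generate

$$\xi_1=B_1\Lambda+\Gamma_2,\qquad \xi_2=B_2\Lambda+\Gamma_1,$$

where $\Lambda,\Gamma_1,\Gamma_2$ are independent Gaussian vectors and $B_1,B_2$ are injective linear maps. The other components of $\xi$ are a linear function of $(\xi_1,\xi_2)$ plus an independent Gaussian vector $\Gamma'$.

Store $\Lambda$ in $\lambda_1$, $(\Gamma_1,\Gamma')$ in $\gamma_1$, and $\Gamma_2$ in $\gamma_2$. Nodes 1 and 2 can compute their outputs. Every other node sees $\gamma_1$ and $\gamma_2$, and it sees $\lambda_1$ or at least one of the nodes 1 and 2. It can therefore recover $\Lambda$ linearly and compute its output.

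Every morphism of $\mathbf{FinSetMulti}$ is the support of a stochastic matrix. Taking supports preserves composition, tensor products, copying and discarding, so universality follows from §4.1.

In $\mathbf{FinSet}$, each node computes its output directly from the input. ∎

## 5. Proof of Theorem 2

Let $G$ be one of the DAGs in the statement, and let $W$ be the set of observed nodes of its copy of $N^*$. Then $G$ is the refinement by $N^*$ of a pure bloom having a box with outputs $W$. By Theorem 1, $G$ satisfies the d-separation criterion. For $G=N^*$, Theorem 1(b) says that every distribution is compatible.

It remains to show that $G$ violates the HLP condition. In a DAG containing $W$, call $v\in W$ a *leader* if one of the following holds.

* **(L1)** Every node of $W\setminus\{v\}$ is a child of $v$.
* **(L2)** There is a latent parent $\sigma$ of $v$ such that every node of $W\setminus\{v\}$ is a child of $v$ or of $\sigma$.

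**$G$ has no leader.** No core node has a parent in $W$, so (L1) fails. For (L2) there are three cases.

* If $\sigma=\gamma_u$, then $v\ne u$, and $u$ is a child of neither $v$ nor $\sigma$.
* If $\sigma=\lambda_j$ and $v$ is a core node, then $o_{j,v}$ is a child of neither.
* If $\sigma=\lambda_j$ and $v$ is not a core node, then $v\ne o_{j,1}$, and $o_{j,1}$ is a child of neither.

**The moves cannot create a leader.** The latent nodes of $G$ have no parents. As long as this holds, (H3) adds no new edge. Both endpoints of an edge added by (H4) already have a parent, so both are observed. Thus latent nodes remain parentless under all moves.

Deletions cannot create a leader. Suppose that $v$ is a leader after (H4) adds $x\to y$. If $v\ne x$, then $v$ was already a leader. If $v=x$, we may assume that (L2) holds, since $x$ has a latent parent and so (L1) implies (L2). The witness $\sigma$ lies in $\mathrm{pa}(x)\subseteq\mathrm{pa}(y)$. Hence $y$ was already a child of $\sigma$, and again $v$ was already a leader.

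**The HLP condition would produce a leader.** Any two nodes of $W$ share a latent parent $\gamma_u$ in $G$, so no set of observed nodes d-separates them. In a latent-free DAG, two nonadjacent nodes are d-separated by the parents of whichever comes later in a topological order. So in a latent-free DAG with no additional d-separations, the nodes of $W$ are pairwise adjacent. The first of them in a topological order satisfies (L1).

No sequence of moves can therefore reach such a DAG. ∎

## 6. Scope

Theorem 1 remains true if all source boxes are required to be copies of a single box. Assign to that box the tensor product of all the source states, and let each child discard the factors it does not need. We do not treat arbitrary repetitions of the other boxes.

The constants are not optimized, and $N^*$ has $k(m+1)\approx1.5\cdot10^{11}$ observed nodes. We do not determine the smallest counterexample, decide the three four-node cases of [KAPW], or classify all models that satisfy the criterion. Theorem 1(b) is proved for the five categories listed, and we do not claim it for every Markov category with conditionals.

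## References

[AWS] M. M. Ansanelli, E. Wolfe and R. W. Spekkens, *The observational partial order of causal structures with latent variables*, J. Causal Inference 14 (2026), 20250009. arXiv:2502.07891.

[E] R. J. Evans, *Latent-free equivalent mDAGs*, Algebraic Statistics 14 (2023). arXiv:2209.06534.

[FK] T. Fritz and A. Klingler, *The d-separation criterion in categorical probability*, J. Mach. Learn. Res. 24(46) (2023), 1–49. arXiv:2207.05740.

[HLP] J. Henson, R. Lal and M. F. Pusey, *Theory-independent limits on correlations from generalised Bayesian networks*, New J. Phys. 16 (2014), 113043. arXiv:1405.2572.

[KAPW] S. Khanna, M. M. Ansanelli, M. F. Pusey and E. Wolfe, *Classifying causal structures: ascertaining when classical correlations are constrained by inequalities*, Phys. Rev. Research 6 (2024), 023038. arXiv:2308.02380.

[P] J. Pienaar, *Which causal structures might support a quantum–classical gap?*, New J. Phys. 19 (2017), 043021.
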